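\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title[Almost sure blow-up for the Schr\"odinger equation]{Almost sure blow-up for the nonlinear Schr\"odinger equation with additive Poisson noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
du=i\big(\partial_x^2u+|u|^{2\sigma}u\big)\,dt+dJ_t
\]
on the circle, where $\sigma>2$ and $J$ is a compound Poisson process whose law is invariant under translations and phase rotations. We prove that the solution blows up in finite time almost surely, for every initial condition in $H^1$, if and only if the noise excites at least two Fourier modes. The noise may be arbitrarily weak. The proof rests on a virial inequality on the circle which is an equality for constant solutions. We also treat inhomogeneous noise and, in every dimension, the equation with a harmonic trap.
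\end{abstract}

\maketitle

\section{Introduction and main results}

Consider the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u+|u|^{2\sigma}u=0.
\end{equation}
On $\R^d$ with $\sigma d\geq 2$, Glassey's identity \cite{Glassey} shows that solutions with negative energy and finite variance blow up in finite time. On the circle $\T=\R/\mathbb{Z}$ the variance is not available, and the sign of the energy does not decide the matter. Indeed the solutions $ce^{i|c|^{2\sigma}t}$ are global and their energy is arbitrarily negative. The classical blow-up theorems for the periodic problem \cite{Kavian,OT} apply to special classes of data.

Suppose now that \eqref{nls} is driven by an additive noise. Two questions arise.
\begin{itemize}
\item Does every solution blow up with probability one?
\item If so, how weak and how degenerate can the noise be?
\end{itemize}

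The rigorous study of noise-induced blow-up for \eqref{nls} is due to de Bouard and Debussche. They showed that on $\R^d$, in the mass-supercritical case, a nondegenerate Wiener noise can create a singularity from any initial condition; see \cite{dBD02} for additive and \cite{dBD05} for multiplicative noise. Millet and Roudenko \cite{MR1,MR2} recently gave blow-up criteria at positive energy. All these results use the variance, and they give at best a positive probability. They cannot simply be iterated, because that probability depends on the current state, and an additive noise drives the state out of every bounded set. For jump noise, existence of solutions is studied in \cite{dBH}. We know of no result giving almost sure blow-up from every initial condition under additive noise.

In this paper we answer both questions on the circle, for compound Poisson noise and every mass-supercritical power. Let $\tau_1,\tau_2,\dots$ be independent exponential variables of rate $\nu>0$, and let $t_n=\tau_1+\dots+\tau_n$. Let $\eta_1,\eta_2,\dots$ be independent copies of a random function $\eta$, independent of the $\tau_n$. We study
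\begin{equation}\label{snls}
\left|\begin{aligned}
du&=i\big(\partial_x^2u+|u|^{2\sigma}u\big)\,dt+dJ_t,\qquad J_t=\sum_{t_n\leq t}\eta_n,\\
u(0)&=u_0\in H^1(\T).
\end{aligned}\right.
\end{equation}
We make the following assumption, which is satisfied by circular complex Gaussian jumps in $H^1(\T)$.

\begin{assumption}\label{A}
We have $\sigma>2$. The function $\eta$ takes values in $H^1(\T;\mathbb{C})$, all moments of $\|\eta\|_{H^1}$ are finite, and $e^{i\vartheta}\eta$ has the law of $\eta$ for every $\vartheta\in\R$.
\end{assumption}

The map $u\mapsto|u|^{2\sigma}u$ is locally Lipschitz on $H^1(\T)$. So for each $v\in H^1(\T)$, equation \eqref{nls} has a unique maximal solution $t\mapsto S_tv$ in $C([0,T^*(v));H^1)$. It depends continuously on $v$ and conserves mass and energy, and its $H^1$ norm tends to infinity at $T^*(v)$ if this time is finite; see \cite{Cazenave}.

\begin{definition}
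The solution to \eqref{snls} follows the flow $S$ between the times $t_n$, and satisfies $u(t_n)=u(t_n-)+\eta_n$. With $t_0=0$, we say that it blows up in finite time if $T^*(u(t_n))\leq\tau_{n+1}$ for some $n\geq0$ such that $u(t_n)$ is defined.
\end{definition}

Our main result concerns spatially homogeneous noise. We write $\hat\eta(k)$ for the Fourier coefficients of $\eta$.

\begin{theorem}\label{main}
Suppose that Assumption \ref{A} holds and that the law of $\eta$ is invariant under translations. Then the solution to \eqref{snls} blows up in finite time almost surely for every $u_0\in H^1(\T)$ if and only if $\E|\hat\eta(k)|^2>0$ for at least two integers $k$.
\end{theorem}

There is no condition on the rate or on the size of the jumps. We will deduce this theorem from one in which the noise need not be homogeneous. Set
\[
Q=\E\|\eta\|_{L^2}^2,\qquad q=\min_{x\in\T}\E|\eta(x)|^2,\qquad \kappa=\sup_{\|f\|_{L^2}=1}\E|\langle f,\eta\rangle|^2 .
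\]

\begin{theorem}\label{general}
Suppose that Assumption \ref{A} holds and that
\begin{equation}\label{cond}
(\sigma+1)q>Q+\sigma\kappa .
\end{equation}
Then for every $u_0\in H^1(\T)$, the solution to \eqref{snls} blows up in finite time almost surely.
\end{theorem}

The proof compares two rates. The jumps raise the mass $M$, and a solution can only last if its energy stays above a multiple of $-M^{\sigma+1}$. The jumps also lower the energy on average, at a rate proportional to $\int|u|^{2\sigma}$. Proposition \ref{virial} below bounds this integral from below, and under \eqref{cond} the second effect wins. For a noise with a single Fourier mode the two rates are equal. We therefore need the exact constant in that proposition.

The functional behind Proposition \ref{virial} is a periodic version of the projection--averaging multiplier of Yang \cite{Yang}; see also \cite{Ext}. Yang projects the cumulative mass onto functions of bounded slope and averages logarithmically over the bound, in order to prove the Holmer--Roudenko conjecture on $\R^3$. What is new in our version is an averaging measure for which no kinetic energy is lost, and which makes the inequality an equality for constant solutions. The device of applying a deterministic blow-up criterion along a random sequence of times is used for stochastic differential equations in \cite{LV} and for stochastic heat equations in \cite{FN}.

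Part of the argument applies to the equation with a harmonic trap,
\begin{equation}\label{trap}
du=i\big(\Delta u-|x|^2u+|u|^{2\sigma}u\big)\,dt+dJ_t,\qquad x\in\R^d .
\end{equation}
Here the solution and the jumps take values in $\Sigma=\{f\in H^1(\R^d):|x|f\in L^2\}$, and blow-up is defined as above.

\begin{theorem}\label{trapthm}
Let $\sigma d>2$ and $\sigma(d-2)<2$. Suppose that $-\eta$ has the law of $\eta$ and that $0<\E\|\eta\|_\Sigma^2<\infty$. Then for every $u_0\in\Sigma$, the solution to \eqref{trap} blows up in finite time almost surely.
\end{theorem}

We stress that we do not settle the two questions for Wiener noise, for the critical power $\sigma=2$, or on $\R^d$ without a trap.

Section 2 contains the virial inequality and some estimates on the jumps. Theorems \ref{main} and \ref{general} are proved in Section 3, and Theorem \ref{trapthm} in Section 4. Section 5 explains what is missing for Wiener noise.

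\section{Preliminary results and estimates}

We write $s=\sigma+1$, and for $f\in H^1(\T)$,
\[
M(f)=\int|f|^2,\quad K(f)=\int|f'|^2,\quad A(f)=\int|f|^{2\sigma},\quad P(f)=\int|f|^{2s}.
\]
The energy is $H=K/2-P/(2s)$. We also set
\[
R=\Big(\frac{\sigma}{\sigma-2}\Big)^{\sigma},\qquad \hat A=\min\{A,RM^\sigma\}.
\]
Since $\T$ has length one, Jensen's inequality gives
\begin{equation}\label{jensen}
M^\sigma\leq\hat A\leq A,\qquad P\geq A^{1+1/\sigma}\geq MA .
\end{equation}

\subsection{A virial inequality on the circle}

This subsection is deterministic. Its purpose is to prove the following result.

\begin{proposition}\label{virial}
Let $\sigma>2$, let $v\in H^1(\T)$ have mass $m>0$, and let $0<T<T^*(v)$. There is a continuous function $\psi:[0,T]\to[0,m/2]$ such that, in the sense of distributions on $(0,T)$,
\begin{equation}\label{vir}
\psi''(t)\geq-8H(v)-\frac{4m}{s}\hat A(S_tv).
\end{equation}
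In particular, if $T^*(v)>1$ then
\begin{equation}\label{apriori}
-H(v)\leq\frac{R}{2s}m^s+\frac m2 .
\end{equation}
\end{proposition}

The right-hand side of \eqref{vir} vanishes when $v$ is constant, so the factor $4/s$ cannot be lowered.

We first construct the weight. Let $\mathcal D_m$ be the set of nonnegative functions in $H^1(\T)$ with integral $m$. We view $\rho\in\mathcal D_m$ as a periodic function on $\R$, and choose $G$ with $G''=\rho$. For $h\in\R\setminus\{0\}$ let
\[
\rho_h(x)=2\int_0^1(1-r)\rho(x+rh)\,dr=\frac{2}{h^2}\big(G(x+h)-G(x)-hG'(x)\big).
\]
Then $\rho_h$ converges uniformly to $\rho_0:=\rho$ as $h\to0$, and to $\rho_\infty:=m$ as $|h|\to\infty$. Define
\[
\Lambda(x)=\max_{h\in\R\cup\{\infty\}}\rho_h(x),\qquad W=1-\frac{2m}{\Lambda}+\frac{m\rho}{\Lambda^2}.
\]
The function $\Lambda$ is continuous and periodic, and $\max\{\rho,m\}\leq\Lambda\leq\sup\rho$. Moreover $|\Lambda(\cdot+\delta)-\Lambda|$ is at most twice the Hardy--Littlewood maximal function of $\rho(\cdot+\delta)-\rho$. As in \cite{Kinnunen}, the maximal theorem then gives $\|\Lambda(\cdot+\delta)-\Lambda\|_{L^2}\leq C|\delta|\,\|\rho'\|_{L^2}$. Hence $\Lambda$ and $W$ belong to $H^1(\T)$.

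\begin{lemma}\label{support}
There is a continuous map $\Psi:\mathcal D_m\to[0,m/2]$ with the following property. For each $\rho\in\mathcal D_m$ the weight $W$ has mean zero, and if $a\in H^3(\T)$ solves $-a''=W$, then
\[
\Psi(\tilde\rho)\geq\Psi(\rho)+\int a\,(\tilde\rho-\rho)\qquad\text{for all }\tilde\rho\in\mathcal D_m .
\]
\end{lemma}

\begin{proof}
For $f,g\in L^2(\T)$ of mean zero, let $\langle f,g\rangle_{-1}=\int f\,(-\partial_x^2)^{-1}g$. For $\lambda>m$, let $\mathcal K_\lambda$ be the convex set of all $\mu\in L^2(\T)$ with $\int\mu=m$ and $\mu\leq\lambda$. We first identify the point of $\mathcal K_\lambda$ which is closest to $\rho$ for the norm $\|\cdot\|_{-1}$.

The function $G_\lambda(x)=\lambda x^2/2-G(x)$ grows quadratically and has a bounded second derivative, so its convex envelope is $C^{1,1}$. Let $V\geq0$ be $G_\lambda$ minus this envelope. It is periodic, because $G_\lambda(\cdot+1)-G_\lambda$ is affine. We have $V(x)=0$ exactly when the tangent to $G_\lambda$ at $x$ lies below $G_\lambda$. Since
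\[
G_\lambda(x+h)-G_\lambda(x)-hG_\lambda'(x)=\frac{h^2}{2}\big(\lambda-\rho_h(x)\big),
\]
this gives $\{V>0\}=\{\Lambda>\lambda\}$. The envelope is affine on each component of this set, and $V''=0$ almost everywhere outside it. Therefore
\[
\mu_\lambda:=\rho+V''=\lambda\one_{\{\Lambda>\lambda\}}+\rho\one_{\{\Lambda\leq\lambda\}}
\]
belongs to $\mathcal K_\lambda$. For every $\mu\in\mathcal K_\lambda$,
\[
\langle\rho-\mu_\lambda,\mu-\mu_\lambda\rangle_{-1}=\int V(\mu-\mu_\lambda)=\int_{\{V>0\}}V(\mu-\lambda)\leq0 .
\]
So $\mu_\lambda$ is the closest point.

Now set
\[
\Psi_\lambda(\rho)=\tfrac12\|\rho-m\|_{-1}^2-\tfrac12\inf_{\mu\in\mathcal K_\lambda}\|\rho-\mu\|_{-1}^2 .
\]
This is continuous in $\rho$. We have $0\leq\Psi_\lambda\leq m^2/2$, because $m\in\mathcal K_\lambda$ and the primitives of $\rho-m$ have oscillation at most $m$. Using $\mu_\lambda$ as a competitor for $\tilde\rho$, we get
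\[
\Psi_\lambda(\tilde\rho)\geq\tfrac12\|\tilde\rho-m\|_{-1}^2-\tfrac12\|\tilde\rho-\mu_\lambda\|_{-1}^2=\Psi_\lambda(\rho)+\langle\tilde\rho-\rho,\mu_\lambda-m\rangle_{-1}.
\]
We integrate this against the measure $2m\lambda^{-3}d\lambda$ on $(m,\infty)$, whose total mass is $1/m$, and let $\Psi$ be the integral of $\Psi_\lambda$. The lemma follows, since
\[
\int_m^\infty\frac{2m}{\lambda^3}(\mu_\lambda-m)\,d\lambda=\Big(2-\frac{2m}{\Lambda}\Big)+\frac{m\rho}{\Lambda^2}-1=W .\qedhere
\]
\end{proof}

The next lemma is the reason why no kinetic energy is lost. It uses a convexity property of $\Lambda$ on the set where $\Lambda>\rho$, in the spirit of \cite{CS}.

\begin{lemma}\label{sign}
Let $\varphi=1-\rho/\Lambda$. Then $\int_\T\varphi\varphi'\Lambda'/\Lambda\leq0$.
\end{lemma}

\begin{proof}
The set $\mathcal O=\{x\in\R:\varphi(x)>0\}$ is open. Its components are bounded, since $\varphi$ vanishes where $\rho$ is maximal. For $z\in\R\cup\{\infty\}$ and $x\neq z$, put $f_z(x)=\rho_{z-x}(x)$ and $\omega_z(x)=2/(z-x)$, with $f_\infty=m$ and $\omega_\infty=0$. Differentiating the formula for $\rho_h$ gives
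\begin{equation}\label{ode}
f_z'=\omega_z\,(f_z-\rho).
\end{equation}
For $x\in\mathcal O$ choose $z(x)\neq x$ with $f_{z(x)}(x)=\Lambda(x)$, and set $\omega(x)=\omega_{z(x)}(x)$. The function $\Lambda-f_{z(x)}$ has a minimum at $x$. So at every point of $\mathcal O$ where $\Lambda$ is differentiable, $\Lambda'=\omega(\Lambda-\rho)$. That is,
\begin{equation}\label{logder}
\Lambda'/\Lambda=\omega\varphi\quad\text{almost everywhere on }\mathcal O.
\end{equation}

We claim that $\omega$ is nondecreasing on each component of $\mathcal O$. It is enough to prove this near a given point of $\mathcal O$. Near that point, $\Lambda-\rho$ and $|z(x)-x|$ are bounded below by a positive constant, the latter because $\rho_h\to\rho$ uniformly as $h\to0$. Let $x_1<x_2$ be close enough to the point, and write $z_j=z(x_j)$. Then $z_1,z_2\notin[x_1,x_2]$, and by \eqref{ode} and the continuity of $\rho$ we have $f_{z_j}>\rho$ on $[x_1,x_2]$.

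Suppose that $\omega(x_2)<\omega(x_1)$. Each $\omega_{z_j}$ is nondecreasing on $[x_1,x_2]$, so $\omega_{z_2}<\omega_{z_1}$ on this interval. By \eqref{ode}, the function $g=f_{z_2}-f_{z_1}$ has a negative derivative at each of its zeros there. Since $g(x_1)\leq0$, it follows that $g(x_2)<0$. This contradicts $f_{z_2}(x_2)=\Lambda(x_2)$, and the claim is proved.

Let $I$ be a component of $\mathcal O$ and let $\varepsilon>0$. The function $(\varphi-\varepsilon)_+^3$ has compact support in $I$, so
\[
3\int_I\omega\,(\varphi-\varepsilon)_+^2\varphi'=-\int_I(\varphi-\varepsilon)_+^3\,d\omega\leq0 .
\]
By \eqref{logder}, the first integrand is dominated by $|\varphi'\Lambda'|/\Lambda$, which is integrable. We let $\varepsilon\to0$, use \eqref{logder} again and sum over the components.
\end{proof}

\begin{lemma}\label{weight}
Let $f\in H^1(\T)$ have mass $m>0$ and let $W$ be the weight of $\rho=|f|^2$. Then
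\[
2\int W|f'|^2+\frac12\int W'\rho'\leq2K(f),\qquad\int W\rho^s\geq P(f)-mA(f).
\]
\end{lemma}

\begin{proof}
The second inequality follows from $\rho W=\rho-m+m\varphi^2$. For the first one, we compute
\[
\frac12W'\rho'=\frac{m}{\Lambda^2}\Big(\varphi\Lambda'\rho'+\frac{\rho'^2}{2}\Big),\qquad
2(1-W)=\frac{m}{\Lambda^2}\big(4\varphi\Lambda+2\rho\big).
\]
We have $\rho'^2\leq4\rho|f'|^2$. Expanding $|f'-\Lambda'f/(2\Lambda)|^2\geq0$ gives also
\[
\Lambda'\rho'-4\Lambda|f'|^2\leq-\Lambda'\rho'+\frac{\rho\Lambda'^2}{\Lambda}=\Lambda\Lambda'\varphi' .
\]
Hence $\frac12W'\rho'-2(1-W)|f'|^2\leq m\varphi\varphi'\Lambda'/\Lambda$. We integrate and apply Lemma \ref{sign}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{virial}]
Write $u(t)=S_tv$, $\rho=|u|^2$ and $j=\operatorname{Im}(\bar u\,\partial_xu)$. The local conservation laws of mass and momentum are
\[
\partial_t\rho+2\partial_xj=0,\qquad\partial_tj+\partial_x\Big(2|\partial_xu|^2-\tfrac12\partial_x^2\rho-\frac\sigma s\rho^s\Big)=0 .
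\]
They hold in the sense of distributions for $H^1$ solutions. Thus if $a$ is smooth and $W=-a''$, then $t\mapsto\int a\rho(t)$ is $C^2$ and
\begin{equation}\label{second}
\frac{d^2}{dt^2}\int a\rho=-4\int W|\partial_xu|^2-\int W'\partial_x\rho+\frac{2\sigma}{s}\int W\rho^s .
\end{equation}
The right-hand side is continuous in $(W,u)\in H^1\times H^1$, so this remains true for $a\in H^3(\T)$.

Let $\psi(t)=\Psi(\rho(t))$. Fix $t_*\in(0,T)$, and take the weight $W$ of $\rho(t_*)$. By Lemma \ref{support}, the $C^2$ function $\psi(t_*)+\int a(\rho(t)-\rho(t_*))$ touches $\psi$ from below at $t_*$. By \eqref{second} and Lemma \ref{weight}, its second derivative at $t_*$ is at least
\[
-4K+\frac{2\sigma}{s}(P-mA)=-8H+\frac2s\big((\sigma-2)P-\sigma mA\big),
\]
where all functionals are evaluated at $u(t_*)$. By \eqref{jensen}, we always have $(\sigma-2)P-\sigma mA\geq-2mA$. If $A>Rm^\sigma$, then $P\geq R^{1/\sigma}mA$ and so $(\sigma-2)P-\sigma mA\geq0$. In both cases the second derivative is at least the right-hand side of \eqref{vir}, which is a continuous function of time. Subtracting a second primitive of this function from $\psi$, we obtain a continuous function whose lower second symmetric derivative is nonnegative everywhere. Such a function is convex, and \eqref{vir} follows.

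If $T^*(v)>1$, we take $T=1$ and use $\hat A\leq Rm^\sigma$ to get
\[
m\geq\psi(0)+\psi(1)-2\psi(\tfrac12)\geq2\Big(-H(v)-\frac{R}{2s}m^s\Big).\qedhere
\]
\end{proof}

\subsection{The embedded chain and related estimates}

It is convenient to have a Markov chain which is defined for all times. Set $v_0=u_0$ and
\[
w_{n+1}=\begin{cases}S_{\tau_{n+1}}v_n&\text{if }\tau_{n+1}<T^*(v_n),\\ v_n&\text{otherwise,}\end{cases}
\qquad v_{n+1}=w_{n+1}+\eta_{n+1}.
\]
The functions $w_{n+1}$ and $v_n$ have the same mass and energy. We have $v_n=u(t_n)$ until the second case first occurs. So the solution blows up in finite time exactly on the event
\[
\mathcal E=\{\tau_{n+1}\geq T^*(v_n)\text{ for some }n\geq0\}.
\]
We write $\Pb_v$ and $\E_v$ when the chain starts from $v$. Note that
\begin{equation}\label{quiet}
\Pb_v(\mathcal E)\geq e^{-\nu L}\quad\text{if }T^*(v)\leq L .
\end{equation}
We will use two theorems of L\'evy, for which we refer to \cite{Williams}. Let $(\mathcal F_n)$ be a filtration. First, $\Pb(B\mid\mathcal F_n)\to\one_B$ almost surely if $B\in\mathcal F_\infty$. Second, if $B_n\in\mathcal F_n$, then almost surely on $\{\sum_n\Pb(B_{n+1}\mid\mathcal F_n)=\infty\}$, infinitely many $B_n$ occur.

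The energy may change by an amount with no finite moment at each step. The next lemma gets around this by using only the symmetry of the jumps.

\begin{lemma}\label{limsup}
Let $U=C_1M-H$, where $C_1$ is so large that $C_1Q>\E K(\eta)/2$. Then $\limsup_nU(v_n)=\infty$ almost surely. Consequently, if there are $b,c>0$ such that $\Pb_v(\mathcal E)\geq c$ whenever $U(v)\geq b$, then $\Pb_{u_0}(\mathcal E)=1$ for every $u_0$.
\end{lemma}

\begin{proof}
We may write $\eta_n=\epsilon_n\tilde\eta_n$, where the $\tilde\eta_n$ are independent copies of $\eta$ and the $\epsilon_n$ are fair signs, independent of each other and of everything else. Let $\mathcal G_n$ be generated by $\epsilon_1,\dots,\epsilon_n$ and all the $\tau_k$ and $\tilde\eta_k$. The variable
\[
\xi_n=\tfrac12\big(U(w_n+\tilde\eta_n)-U(w_n-\tilde\eta_n)\big)
\]
is $\mathcal G_{n-1}$-measurable. Since $M$ and $K$ are quadratic and $P$ is convex,
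\[
U(v_n)\geq U(v_0)+X_n+\sum_{k\leq n}\Big(C_1M(\tilde\eta_k)-\tfrac12K(\tilde\eta_k)\Big),\qquad X_n=\sum_{k\leq n}\epsilon_k\xi_k .
\]
The middle sum over $k$ of the terms in brackets tends to $\infty$ by the law of large numbers. So it suffices to show that $X_n$ converges almost surely on $\{\sup_nX_n<\ell\}$, for every integer $\ell$.

Call $n$ large if $|\xi_{n+1}|\geq\ell-X_n$. If $n$ is large, then $\Pb(X_{n+1}\geq\ell\mid\mathcal G_n)\geq1/2$. Hence almost surely on $\{\sup_nX_n<\ell\}$ there are only finitely many large indices. Fix $N$. On $\{X_N<\ell\}$, the process $(\ell-X_n)/(\ell-X_N)$, $n\geq N$, stopped at the first large index $n\geq N$, is a positive martingale, and so it converges. Taking the union over $N$ proves the first assertion.

For the second, let $(\mathcal F_n)$ be the filtration generated by the pairs $(\tau_k,\eta_k)$, $k\leq n$. Then $\Pb(\mathcal E\mid\mathcal F_n)\geq\Pb_{v_n}(\mathcal E)\geq c$ for infinitely many $n$. The left-hand side converges to $\one_{\mathcal E}$.
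\end{proof}

We now estimate the effect of one jump on a function $w$ of large mass $m$. Let
\[
F=\{\|\eta\|_{H^1}\leq m^{1/10}\},\qquad r_\pm=\frac{M(w\pm\eta)}{m},\qquad D=\frac{P(w+\eta)+P(w-\eta)-2P(w)}{4s}.
\]
We have $D\geq0$, and $\Pb(F^c)=O(m^{-k})$ for every $k$. We write $\langle g_\pm\rangle=(g_++g_-)/2$. The symbol $o(1)$ denotes a quantity which tends to zero as $m\to\infty$, uniformly in $w$.

\begin{lemma}\label{kick}
Suppose that Assumption \ref{A} holds.
\begin{itemize}
\item[(a)] If $\beta>1$ or $\beta<0$, then
$\E\big[(\langle r_\pm^\beta\rangle-1)\one_F\big]\leq\big(\beta Q+\beta(\beta-1)\kappa+o(1)\big)/m$.
\item[(b)] There is a constant $C_2$ such that $\E\big[\langle(r_\pm^s-1)^2\rangle\one_F\big]\leq C_2/m$ for large $m$.
\item[(c)] $\E[D\one_F]\geq\frac s2\big(q-o(1)\big)A(w)$ and $D\leq C\big(A(w)\|\eta\|_\infty^2+\|\eta\|_\infty^{2s}\big)$.
\end{itemize}
\end{lemma}

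\begin{proof}
We have $r_\pm-1=(\pm2\operatorname{Re}\langle w,\eta\rangle+M(\eta))/m$. On $F$ and for large $m$, this gives $|r_\pm-1|\leq3\|\eta\|_{L^2}m^{-1/2}\leq1/2$, and (b) follows. By phase invariance,
\[
\E(2\operatorname{Re}\langle w,\eta\rangle)^2=2\E|\langle w,\eta\rangle|^2\leq2\kappa m .
\]
A second order Taylor expansion of $r^\beta$ then gives (a).

For (c), let $z,\zeta\in\mathbb C$, and let $a\geq b$ be the larger and the smaller of $|z|$ and $|\zeta|$. The binomial series and Parseval's identity give
\[
\frac1{2\pi}\int_0^{2\pi}|z+e^{i\vartheta}\zeta|^{2s}d\vartheta=\sum_{k\geq0}\binom sk^2a^{2s-2k}b^{2k}\geq|z|^{2s}+s^2|z|^{2\sigma}|\zeta|^2 .
\]
In the last step we kept two terms and used $s\geq2$. The event $F$ is invariant under phase rotations of $\eta$, so
\[
\E[D\one_F]\geq\frac s2\int|w(x)|^{2\sigma}\,\E\big[|\eta(x)|^2\one_F\big]\,dx .
\]
This proves the lower bound. The upper bound holds because the second derivatives of $z\mapsto|z|^{2s}$ are $O(|z|^{2\sigma})$.
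\end{proof}

\begin{lemma}\label{transient}
Suppose that Assumption \ref{A} holds and that $\kappa<Q$. There is $\alpha>0$ such that for all large $m_*$ and all $v\neq0$,
\[
\Pb_v\big(M(v_n)<m_*\text{ for some }n\big)\leq\big(m_*/M(v)\big)^\alpha .
\]
\end{lemma}

\begin{proof}
Choose $\alpha>0$ with $(\alpha+1)\kappa<Q$, and let $g(m)=\min\{1,(m_*/m)^\alpha\}$. Let $m=M(v)\geq m_*$, with $m_*\geq1$ large. Lemma \ref{kick}(a) with $\beta=-\alpha$ gives a constant $c>0$ such that
\[
\E_v\,g(M(v_1))\leq g(m)(1-c/m)+\Pb(F^c)\leq g(m).
\]
The inequality $\E_v\,g(M(v_1))\leq g(m)$ is trivial if $m<m_*$. So $g(M(v_n))$ is a supermartingale, and we conclude by optional stopping.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}

We begin with Theorem \ref{general}. By \eqref{cond} we can fix $\theta\in(0,1)$ such that
\[
\gamma:=\frac{Q+\sigma\kappa}{s\theta q}<1 .
\]
Choose $L\geq1$ and $\chi\in C_c^\infty(0,L)$ with $0\leq\chi(t)\leq\nu e^{-\nu t}$ and $\int\chi=\theta$. For $v\neq0$ define
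\[
y(v)=-\frac{H(v)}{M(v)^s},\qquad\Phi(v)=\min\big\{4,\,e^{p(y(v)-y_0)}\big\},\qquad y_0=\frac R{2s}+\frac12,
\]
and set $\Phi(0)=0$. The constant $p>0$ will be chosen below. By \eqref{apriori}, we have $y(v)\leq y_0$ and $\Phi(v)\leq1$ whenever $T^*(v)>L$ and $M(v)\geq1$.

\begin{proposition}\label{drift}
Suppose that Assumption \ref{A} and \eqref{cond} hold. There are $p>0$ and $m_*\geq1$ such that
\[
\E_v\Phi(v_1)\geq\Big(1+\frac1{M(v)}\Big)\Phi(v)\qquad\text{whenever }T^*(v)>L\text{ and }M(v)\geq m_* .
\]
\end{proposition}

\begin{proof}
Write $m=M(v)$, $y=y(v)$, $y^+=\max\{y,0\}$, $w=w_1$ and $\eta=\eta_1$. Below, $o(1)$ is uniform in $v$ and does not depend on $p$.

We first use the virial inequality. Testing \eqref{vir} against $\chi$ gives
\[
8\theta ym^s-\frac{4m}s\int\chi(t)\hat A(S_tv)\,dt\leq\int\chi''\psi\leq\frac m2\|\chi''\|_{L^1}.
\]
The density of $\tau_1$ dominates $\chi$. Together with \eqref{jensen}, this shows that $B:=m^{-\sigma}\E_v\hat A(w)$ satisfies
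\begin{equation}\label{B}
1\leq B\leq R,\qquad B\geq2s\theta y^+-o(1).
\end{equation}

Next we compare the two signs of the jump on the event $F$, for large $m$. Let $y_\pm=y(w\pm\eta)$. For $z\in\R$ and $r>0$, convexity of the exponential gives
\[
e^z\geq r(1+z-\log r)\geq1-(r-1)^2+rz .
\]
We apply this with $z=p(y_\pm-y)$ and $r=r_\pm^s$. Since $w$ has the same mass and energy as $v$,
\[
r_\pm^s(y_\pm-y)=\frac{H(w)-H(w\pm\eta)}{m^s}-y(r_\pm^s-1).
\]
We also have $\langle H(w)-H(w\pm\eta)\rangle=D-K(\eta)/2$, and $\langle r_\pm^s\rangle\geq1$ by convexity. Put $\hat D=D\hat A(w)/A(w)\leq D$. Averaging over the two signs, we obtain $\langle e^{p(y_\pm-y)}\rangle\geq1+\Gamma$, where
\[
\Gamma=-\langle(r_\pm^s-1)^2\rangle+p\Big(\frac{\hat D-K(\eta)/2}{m^s}-y^+\big(\langle r_\pm^s\rangle-1\big)\Big).
\]
By Lemma \ref{kick}(c), $\hat D\leq C(m^{\sigma+1/5}+m^{s/5})$ on $F$. So for fixed $p$ and large $m$ we have $\Gamma\leq1$ on $F$. It follows that
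\begin{equation}\label{pair}
\langle\Phi(w\pm\eta)\rangle\geq(1+\Gamma)\Phi(v)\quad\text{on }F .
\end{equation}
Indeed, if neither value of $\Phi$ on the left equals $4$, this is the inequality just proved. Otherwise the left-hand side is at least $2$, while the right-hand side is at most $2$.

Finally we take expectations. The jump $\eta$ is independent of $w$, and $y^+\leq y_0$. Lemma \ref{kick}, with $\beta=s$ in part (a), gives
\[
m\,\E_v[\Gamma\one_F]\geq-C_2+p\Big(\frac{sq}2B-s(Q+\sigma\kappa)y^+-o(1)\Big).
\]
By the definition of $\gamma$ and \eqref{B},
\[
s(Q+\sigma\kappa)y^+=\gamma\,\frac{sq}2\cdot2s\theta y^+\leq\gamma\,\frac{sq}2B+o(1).
\]
Since $B\geq1$, we arrive at
\[
m\,\E_v[\Gamma\one_F]\geq-C_2+p\Big((1-\gamma)\frac{sq}2-o(1)\Big).
\]
We choose $p$ with $p(1-\gamma)sq/2\geq C_2+3$. Then $\E_v[(1+\Gamma)\one_F]\geq1+2/m-\Pb(F^c)\geq1+1/m$ for large $m$. The law of $\eta$ is symmetric and $\Phi\geq0$, so \eqref{pair} yields the result.
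\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $q\leq Q$, condition \eqref{cond} implies $\kappa<Q$. Take $p$ and $m_*$ from Proposition \ref{drift}, with $m_*$ also large enough for Lemma \ref{transient}. By Lemma \ref{limsup}, it suffices to bound $\Pb_v(\mathcal E)$ from below on $\{U\geq b\}$ for some large $b$.

Let $U(v)\geq b$ and $m=M(v)$. If $T^*(v)\leq L$, we use \eqref{quiet}. Suppose that $T^*(v)>L$. Then \eqref{apriori} gives $b\leq Rm^s/(2s)+(C_1+1/2)m$, so $m$ is as large as we wish if $b$ is large. Moreover $-H(v)\geq-C_1m$. We may therefore assume that
\[
m\geq m_*,\qquad y(v)\geq-1,\qquad(m_*/m)^\alpha\leq c_1/8,\quad\text{where }c_1=e^{-p(1+y_0)}.
\]
In particular $\Phi(v)\geq c_1$.

Let $N$ be the first $n$ such that $T^*(v_n)\leq L$ or $M(v_n)<m_*$. By Proposition \ref{drift},
\[
Z_n=\Phi(v_{n\wedge N})\prod_{k<n\wedge N}\Big(1+\frac1{M(v_k)}\Big)^{-1}
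\]
is a submartingale with values in $[0,4]$. We claim that $Z_n\to0$ almost surely on $\{N=\infty\}$. Each jump adds $Q$ to the expected mass, so
\[
M(v_{n\wedge N})\prod_{k<n\wedge N}\Big(1+\frac Q{M(v_k)}\Big)^{-1}
\]
is a nonnegative martingale, and it converges almost surely. If $N=\infty$ and $\sum_k1/M(v_k)<\infty$, this convergence makes $M(v_n)$ bounded, which is absurd. So the series diverges almost surely on $\{N=\infty\}$, and the claim follows.

By bounded convergence, $c_1\leq Z_0\leq4\Pb_v(N<\infty)$. Lemma \ref{transient} then gives
\[
\Pb_v\big(T^*(v_n)\leq L\text{ for some }n\big)\geq\frac{c_1}4-\frac{c_1}8=\frac{c_1}8 .
\]
The strong Markov property and \eqref{quiet} show that $\Pb_v(\mathcal E)\geq c_1e^{-\nu L}/8$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q_k=\E|\hat\eta(k)|^2$. By translation invariance, $\E[\hat\eta(k)\overline{\hat\eta(l)}]=0$ for $k\neq l$. Hence $q=Q=\sum_kq_k$ and $\kappa=\max_kq_k$. Condition \eqref{cond} becomes $\max_kq_k<\sum_kq_k$, which holds if at least two of the $q_k$ are positive. In that case Theorem \ref{general} applies.

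Otherwise there is an integer $k$ such that $\eta$ is almost surely a multiple of $e^{2\pi ikx}$. The flow $S$ acts on multiples of this function by a phase rotation. So the solution with $u_0=0$ remains such a multiple and is global.
\end{proof}

\section{Extension to the harmonic trap}

In this section $M$, $K$ and $P$ are integrals over $\R^d$, and
\[
I(f)=\int|x|^2|f|^2,\qquad H=\frac{K+I}2-\frac P{2s}.
\]
For $\sigma(d-2)<2$, equation \eqref{trap} without noise is locally well posed in $\Sigma$, with the blow-up alternative, and it conserves $M$ and $H$. Its solutions satisfy the virial identity
\begin{equation}\label{virtrap}
I''=16H-16I-c_0P,\qquad c_0=\frac{4(\sigma d-2)}s ;
\end{equation}
see \cite{Carles} and \cite[Section 9.2]{Cazenave}. We define the chain $(v_n)$ as in Section 2.2. The proof of Lemma \ref{limsup} uses only the symmetry of $\eta$, its second moment, the conservation laws and the convexity of $P$. So the lemma holds here, with $K+I$ in place of $K$.

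\begin{proof}[Proof of Theorem \ref{trapthm}]
Let $U=C_1M-H$ be as in Lemma \ref{limsup}, and suppose that $T^*(v)>\pi/2$. Along the deterministic solution starting from $v$,
\[
\int_0^{\pi/2}\sin(2t)\,(I''+4I)\,dt=2\big(I(0)+I(\pi/2)\big)\geq0 .
\]
By \eqref{virtrap}, there is then a time at which $16H\geq12I+c_0P$. Let $B_r$ be the ball of radius $r$ centered at the origin. H\"older's inequality gives
\[
M\leq r^{-2}I+|B_r|^{\sigma/s}P^{1/s}.
\]
We take $r$ large and use Young's inequality, which is possible since $c_0>0$. This yields $16C_1M\leq12I+c_0P+16C_3$, with $C_3$ independent of $v$. Hence $U(v)\leq C_3$.

In other words, $U(v)>C_3$ implies $T^*(v)\leq\pi/2$, and so $\Pb_v(\mathcal E)\geq e^{-\nu\pi/2}$ by \eqref{quiet}. Lemma \ref{limsup} concludes the proof.
\end{proof}

\section{The case of Wiener noise}

If $J$ in \eqref{snls} is replaced by a circular complex Wiener process, It\^o's formula produces the same two drifts as Lemma \ref{kick}. We therefore expect Theorem \ref{main} to remain true, but we have no proof. The finite jump rate is used in \eqref{quiet}: once the energy is very negative, there is a fixed chance that the noise stays silent until the solution has blown up. With Wiener noise, one must instead rule out that the martingale part of the energy undoes such an excursion. The natural bound on its quadratic variation involves $\int\|u\|_{L^{2\sigma+1}}^{4\sigma+2}\,dt$, which our virial inequality does not control. We leave this case open.

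\end{document}
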